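# Termination of Randomized Loops with Commuting Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study loops with a conjunctive linear guard whose body applies one of several commuting updates, chosen at random. For two diagonalizable linear updates, Meyer and Giesl showed that one can decide whether the expected runtime is finite on all inputs (UPAST). We prove that commutativity alone does not suffice. UPAST is undecidable over the integers for two commuting updates and an affine guard, and over the integers and rationals for linear loops with nine commuting unipotent updates. In contrast, termination with probability 1 on all inputs (UAST) is decidable for any number of commuting updates, diagonalizable or not, under a non-resonance condition. This condition holds for all unipotent updates and for generic probabilities. Hence, for commuting unipotent loops, UAST is decidable and UPAST is not.

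## 1 Introduction

A randomized program is *universally almost surely terminating* (UAST) if it stops with probability 1 on every input. It is *universally positively almost surely terminating* (UPAST) if its expected runtime is finite on every input. We ask which of these properties can be decided for loops of the form

$$\texttt{while } Cx>c:\quad x\leftarrow A_ix+a_i\ \text{ with probability } p_i\qquad(1\le i\le k).\tag{1}$$

The variables range over $\mathbb S\in\{\mathbb Z,\mathbb Q,\mathbb A\}$, where $\mathbb A$ is the field of real algebraic numbers. The loop is *linear* if $c$ and all $a_i$ are zero. Meyer and Giesl [16] decide UPAST for linear loops with two commuting diagonalizable updates. They explain why their method needs diagonalizability and $k=2$, and they leave UAST open.

*Our Contribution:* We show that UPAST is undecidable for commuting updates in each of the following settings (Thm. 12):

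- (a) over $\mathbb Z$, for two linear updates from $\mathrm{SL}_n(\mathbb Z)$, a fair coin, and an affine guard with coefficients in $\mathbb Z[\sqrt2]$;
- (b) over $\mathbb Z$, for three unipotent linear updates and an affine guard with integer coefficients;
- (c) over $\mathbb Z$ and $\mathbb Q$, for linear loops with nine unipotent updates and integer coefficients.

Setting (a) differs from that of [16] only by dropping diagonalizability and allowing constants in the guard. Parts (a) and (b) use Hilbert's tenth problem over $\mathbb Z$ [15]. Part (c) uses the recent preprints on Hilbert's tenth problem over $\mathbb Q$ [17, 19].

We then show that UAST is decidable over $\mathbb Z$, $\mathbb Q$, and $\mathbb A$ for all commuting loops (1) that are *non-resonant* (Thm. 21). There is no restriction on the number of updates or on their Jordan blocks. The class contains the loops in (b) and (c). We do not settle UAST for resonant loops, or UPAST over $\mathbb A$.

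*Related Work:* For $k=1$, termination was shown decidable over the reals by Tiwari [20], over the rationals by Braverman [4], and over the integers by Hosseini, Ouaknine, and Worrell [10]. Dong [7] uses positive polynomials to decide whether the orbit of some non-zero vector under commuting invertible matrices stays in a closed polyhedral cone. This is a non-deterministic analogue of our question. Randomized loops with constant increments are treated in [9], and sufficient conditions for finite expected runtime of polynomial random walks are given in [21]. For general programs both of our problems are undecidable [12]. Such proofs simulate a machine, which needs conditionals. In a commuting loop, the state depends only on how often each update was used.

We build on several known ideas. Exit times at square-root boundaries were studied by Blackwell and Freedman [2] and Breiman [5], and exit times from cones by Denisov and Wachtel [6]. Our recurrence criterion is related to the Dvoretzky–Erdős test [8] and to Wiener's test for random walks [11]. The scheme of eventual non-termination, witnesses, and "boosting" comes from [16]. Convex integer programming was used for termination in [10, 16].

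*Outline of our Approach:* Sect. 2 fixes notation. In Sect. 3, the input of a loop describes several regions of size $\sqrt t$ in which a random walk has to stay. Each region lies at the threshold between finite and infinite expected exit time. So the expected runtime is infinite only if the regions agree, which is a non-convex condition on the input. Sect. 4 turns this condition into multiplication, and Sect. 5 derives undecidability.

For UAST, a zero-one law makes the relevant set of inputs convex. Sect. 6 shows that suitable averages of such inputs lie in a convex semialgebraic set of witnesses, which yields the decision procedure in Sect. 7. Proofs not given in the main text are in App. A–C.

## 2 Programs & Termination

We write $[k]=\{1,\dots,k\}$.

**Definition 1 (Randomized Loops).** A *loop over* $\mathbb S$ is a program (1) where the $A_i$ and $a_i$ have entries in $\mathbb S$, $C$ and $c$ have entries in $\mathbb A$, and $p_1,\dots,p_k\in\mathbb A_{>0}$ sum to 1. Updates are chosen independently. The loop is *commuting* if the maps $x\mapsto A_ix+a_i$ commute, and *unipotent* if 1 is the only eigenvalue of every $A_i$. The *runtime* $T_x$ on input $x$ is the least $t\in\mathbb N\cup\{\infty\}$ such that the guard fails after $t$ updates. The loop is UAST if $\mathbb P(T_x<\infty)=1$ for all $x\in\mathbb S^n$, and UPAST if $\mathbb E(T_x)<\infty$ for all $x\in\mathbb S^n$.

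We regard the updates as continuing after $T_x$. The following routine observation explains why we restrict ourselves to commuting loops.

**Proposition 2 (Non-Commuting Loops).** *UAST and UPAST are undecidable over each $\mathbb S$ for linear loops with two updates.*

*Proof.* Let $P\in\mathbb Z[n_1,\dots,n_r]$ and $G=n_1(1-P^2)$. Then $G$ is bounded above on $\mathbb N^r$ iff only finitely many $n_1$ extend to a zero of $P$ in $\mathbb N^r$. This is undecidable by [15].

Use one variable $v_\alpha$ for each monomial $n^\alpha$ of degree at most $\deg G$, and a variable $b$ that is never changed. Let $A$ increment $n_1$, and let $B$ replace $(n_1,\dots,n_r)$ by $(0,n_1,\dots,n_{r-1})$. Both act linearly on the $v_\alpha$. The guard is $v_0>0\wedge b>\sum_\alpha G_\alpha v_\alpha$, where the $G_\alpha$ are the coefficients of $G$.

If $G$ is bounded above, the input that represents $n=0$ with $v_0=1$ and large $b$ never terminates. Otherwise, note that executing $B^rA^{n_r}BA^{n_{r-1}}\cdots BA^{n_1}$ from left to right yields $v_\alpha=v_0n^\alpha$ from any state. So for every input some fixed word causes termination, and this word occurs after finite expected time. ∎

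## 3 On Square-Root Boundaries

In Sect. 3–5 we use $k=d+1$ equally likely updates. Let $\xi_1,\dots,\xi_d$ be the unit vectors of $\mathbb Z^d$ and $\xi_k=-(\xi_1+\dots+\xi_d)$. Let $S_t$ be the random walk that starts at 0 and moves by $\xi_i$ when update $i$ is chosen. It is centered, and the covariance matrix $\Sigma$ of one step is positive definite. We put $y_t=S_t/\sqrt t$. The *weight* of a monomial $s^\alpha t^\beta$ is $|\alpha|+2\beta$.

**Definition 3 (Polynomial Variables).** Given *parameters* $z_1,\dots,z_\nu$, we introduce a program variable $x_{j,\alpha,\beta}$ for every $j\in[\nu]$ and every monomial $s^\alpha t^\beta$ of weight at most 4. For a polynomial $\Phi=\sum c_{j,\alpha,\beta}\,z_js^\alpha t^\beta$, let $[\Phi]=\sum c_{j,\alpha,\beta}\,x_{j,\alpha,\beta}$. The $i$-th update is
$$x_{j,\alpha,\beta}\leftarrow[\,z_j(s+\xi_i)^\alpha(t+1)^\beta\,].$$
The variable $x_{j,0,0}$ never changes, and we identify it with $z_j$. The *standard input at time* $t_0$ has $x_{j,0,\beta}=z_jt_0^\beta$ and $x_{j,\alpha,\beta}=0$ for $\alpha\ne0$.

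These updates are commuting unipotent integer matrices. On the standard input, $[\Phi]$ has the value $\Phi(S_t,t_0+t)$ after $t$ steps. If all monomials of $\Phi$ have weight $\omega$, then on an *arbitrary* input its value after $t$ steps is
$$\Phi(S_t,t)+(\text{a polynomial in }S_t,t\text{ of weight}<\omega).\tag{2}$$

**Example 4.** Let $d=1$, and let $v,w>0$ be parameters. Up to lower-order terms, the guard $[vt-ws^2]>0$ says $|y_t|<\sqrt{v/w}$. For such boundaries, the expected exit time changes from finite to infinite at $v/w=1$ [2, 5].

For a smooth function $g$, let
$$\mathcal Lg=g-\tfrac12\,y\cdot\nabla g+\tfrac12\operatorname{tr}(\Sigma\nabla^2g)\qquad\text{and}\qquad V_g(s,t)=t\,g(s/\sqrt t).$$
If $\xi$ is a random step, Taylor's formula gives
$$\mathbb E\,V_g(s+\xi,t+1)-V_g(s,t)=\mathcal Lg(s/\sqrt t)+O(t^{-1/2}),\tag{3}$$
uniformly for $s/\sqrt t$ in a compact subset of the open domain of $g$.

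A stopping time $T$ is *confined to* $F\subseteq\mathbb R^d$ if for every $\delta>0$ there is a $t_0$ such that $\operatorname{dist}(y_t,F)<\delta$ whenever $t_0\le t<T$.

**Lemma 5 (Criterion for Finite Runtime).** *Let $T$ be confined to a compact set $F$, and let $g$ be smooth near $F$. Suppose that $g\ge0$ and $\mathcal Lg\le0$ on $F$, and that one of these inequalities is strict on all of $F$. Then $\mathbb E(T)<\infty$.*

**Lemma 6 (Criterion for Infinite Runtime).** *Let $d=1$ and $a<0<b$. Let $g$ be smooth near $[a,b]$ with $\mathcal Lg=0$, $g(0)>0$, $g(a)<0$, and $g(b)<0$. Then for all large $t_0$, the first $t$ with $S_t/\sqrt{t_0+t}\notin[a,b]$ has infinite expectation.*

For a quadratic form $Q$ on $\mathbb R^d$, define
$$\Phi_Q(s,t)=t\sum_{i\in[k]}Q(\xi_i)-k\,Q(s).$$
Then $\Phi_Q(S_t,t)$ is a martingale. For positive definite $Q$, the condition $\Phi_Q(y,1)>0$ describes an ellipsoid at the threshold. Removing any open piece of it makes the expected exit time finite.

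**Lemma 7 (Rigidity of Ellipsoids).** *Let $Q_1,\dots,Q_J$ with $J\geq 1$ and $\Psi_1,\dots,\Psi_L$ with $L\ge 0$ be quadratic forms in $s$ whose coefficients are integer linear forms in the parameters. Consider the guard*
$$\textstyle\bigwedge_j[\Phi_{Q_j}]>0\ \wedge\ \bigwedge_l[\Psi_l]>-1,$$
*and fix parameter values for which all $Q_j$ are positive definite.*

*If the $Q_j$ are pairwise proportional and all $\Psi_l$ are positive semidefinite, then the standard input at time 1 has infinite expected runtime. Otherwise, every input with these parameter values has finite expected runtime.*

For $d=1$, the only such ellipsoid is $(-1,1)$. However, it belongs to a family of asymmetric intervals at the threshold. To first order, their two endpoints move by the same amount.

**Lemma 8 (Critical Intervals).** *Let $d=1$. There is an integer $\Gamma\ge2$ with the following property. For every real $\rho\ge\Gamma$, there are a $\rho'$ with $|\rho'-\rho|\le\Gamma-2$ and a solution $g_\rho$ of $\mathcal Lg=0$ that is positive on*
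$$\big(-\sqrt{1-1/\rho},\ \sqrt{1+1/\rho'}\,\big)$$
*and negative at all points of $[-2,2]$ outside the closure of this interval. Moreover, $\mathcal Lg=0$ has a solution $\varphi$ that is positive on $(0,\sqrt2]$.*

We fix this $\Gamma$ from now on.

## 4 Towards Multiplication

Lemma 8 will let two updates check that several ratios agree up to an additive constant. We now show that this is enough to express multiplication.

**Definition 9 (Ratio Systems).** A *ratio system* has finitely many variables, ranging over the positive integers. It consists of

- affine inequalities with integer coefficients,
- *cone constraints* $v^2\le uw$ for variables $u,v,w$, and
- a non-empty list of *pairs* $(v,w)$ of variables. For each pair, $w\ge2\Gamma v$ must be one of the inequalities.

A *solution* satisfies all inequalities and cone constraints. Its *spread* is the difference between the largest and the smallest ratio $w/v$ of a pair.

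**Lemma 10 (One Ratio Suffices).** *For every recursively enumerable set $H\subseteq\mathbb N_{>0}$ there is a ratio system with a variable $z_*$ such that for all $h$:*

- *(a) If $h\in H$, there is a solution of spread 0 with $z_*=h$.*
- *(b) If there is a solution of spread at most $2\Gamma$ with $z_*=h$, then $h\in H$.*

The idea is as follows. The pairs provide approximate multiplication by one large number $\rho$. Cone constraints turn this into very accurate multiplication by $\theta=\rho^{1/K}$ for a fixed $K$. The digits of $\theta$ *in base* $\theta$ can be any given numbers $a_1,\dots,a_r$, and then the digits of $a_i\theta$ are the products $a_ia_j$.

Next, we translate a ratio system into a loop with two updates. Take $d=1$ and use the variables of the system as parameters in Def. 3. Add two variables $e_1,e_2$ with the updates
$$(e_1,e_2)\leftarrow(3e_1\pm4e_2,\ \pm2e_1+3e_2)\qquad\text{for the step }\pm1.$$
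So the two updates multiply $e_1+\sqrt2e_2$ by $(3+2\sqrt2)^{\pm1}$. They commute and lie in $\mathrm{SL}_n(\mathbb Z)$.

The guard contains the inequalities of the system and the positivity of all parameters. Over $\mathbb Z$, these can be written as strict inequalities. For each pair $(v,w)$, the guard contains
$$[\Phi^+]>0\qquad\text{and}\qquad[\Phi^-]+e_1+\sqrt2e_2>0,$$
where
$$\Phi^+=(w-\Gamma v+v)\,t-(w-\Gamma v)\,s^2,\qquad\Phi^-=(w-v)\,t-w\,s^2 .$$
The summand $e_1+\sqrt2e_2$ switches the second condition off when $S_t$ is large and positive. For each cone constraint $v^2\le uw$, the guard contains $[\Psi]>-1$, where
$$\Psi=u\,s^4-2v\,s^2(t-4s^2)+w\,(t-4s^2)^2 .$$

**Lemma 11 (Two Updates Compare Ratios).**

- *(a) If the system has a solution of spread 0, then this loop has an integer input with infinite expected runtime.*
- *(b) If an integer input has infinite expected runtime, then its parameters form a solution of spread at most $2\Gamma$.*

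## 5 Undecidability of PAST

For part (c) below we use that no algorithm decides whether an integer polynomial has a rational zero [17], and that this remains true for polynomials in 27 unknowns [19].

**Theorem 12 (Undecidability of PAST).** *UPAST is undecidable for each of the following classes of commuting loops with equally likely linear updates:*

- *(a) loops over $\mathbb Z$ with two updates from $\mathrm{SL}_n(\mathbb Z)$, where $C$ has entries in $\mathbb Z[\sqrt2]$ and $c$ has integer entries;*
- *(b) unipotent loops over $\mathbb Z$ with three updates and integer $C$ and $c$;*
- *(c) linear unipotent loops over $\mathbb Z$, or over $\mathbb Q$, with nine updates and integer coefficients.*

*In (a) and (b), the updates and $C$ can be fixed, so that only $c$ depends on the instance.*

*Proof.* Take the system of Lemma 10 for an undecidable $H$, and add the inequalities $h\le z_*\le h$.

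(a) By Lemmas 10 and 11, the loop from Sect. 4 is UPAST iff $h\notin H$.

(b) Let $d=2$, and fix linearly independent positive definite integer forms $E_0,E_1$. Use the guard of Lemma 7, with $Q=vE_0+wE_1$ for each pair $(v,w)$ and $\Psi=us_1^2-2vs_1s_2+ws_2^2$ for each cone constraint. Add the inequalities of the system and the positivity of the parameters. By Lemma 7, some input has infinite expected runtime iff the system has a solution of spread 0. By Lemma 10, this holds iff $h\in H$.

(c) Let $P$ be an integer polynomial of degree $\delta\ge1$ in $r$ unknowns. It has a rational zero iff the form
$$\tilde P(b_0,\dots,b_{r+1})=b_0^\delta\,P\Big(\frac{b_1-b_{r+1}}{b_0},\dots,\frac{b_r-b_{r+1}}{b_0}\Big)=\sum_{|\beta|=\delta}c_\beta b^\beta$$
has a zero in positive rationals. Choose $d$ with $d(d+1)/2\ge r+2$. For $r=27$ we can take $d=8$, which gives nine updates. Since the positive definite forms are an open set, there are linearly independent positive definite integer forms $E_0,\dots,E_{r+1}$ on $\mathbb R^d$.

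Let $(z_\beta)_{|\beta|=\delta}$ range over the hyperplane $\sum c_\beta z_\beta=0$. The parameters of the loop are the coordinates with respect to an integer basis of this hyperplane. For each multi-index $\mu$ with $|\mu|=\delta-1$, let $Q_\mu=\sum_iz_{\mu+\mathbf e_i}E_i$, where $\mathbf e_i$ is the $i$-th unit vector. The guard is
$$\textstyle\bigwedge_\beta z_\beta>0\ \wedge\ \bigwedge_\mu[\Phi_{Q_\mu}]>0 .$$

By Lemma 7, the loop fails to be UPAST over $\mathbb Q$ iff the hyperplane has a positive rational point at which all vectors $(z_{\mu+\mathbf e_i})_i$ are proportional. These vectors are all proportional to a positive vector $b$ iff $(z_\beta)_\beta$ is proportional to $(b^\beta)_\beta$. So such a point exists iff $\tilde P$ has a positive rational zero. As the loop is linear, scaling an input does not change its runtime. Hence the answers over $\mathbb Z$ and $\mathbb Q$ agree. ∎

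## 6 Thin Sets and Witnesses

We now turn to UAST for a commuting loop with arbitrary $k$ and $p=(p_1,\dots,p_k)$. If the loop is not linear, we append a variable with constant value 1. So we may assume that the guard is $Cx>0$ and the updates are commuting matrices $A_i$. The set $X$ of inputs is $\mathbb S^n$ in the linear case, and $\{x\in\mathbb S^n\mid x_n=1\}$ otherwise.

For $m\in\mathbb N^k$, let $A^m=\prod_iA_i^{m_i}$, and similarly for tuples of numbers. Let $N_t\in\mathbb N^k$ count how often each update was chosen in the first $t$ steps. So the state at time $t$ is $A^{N_t}x$. A *joint eigenvalue* is a tuple $\chi\in\mathbb C^k$ such that some $v\ne0$ satisfies $A_iv=\chi_iv$ for all $i$. We write $|\chi|=(|\chi_1|,\dots,|\chi_k|)$.

**Definition 13 (Non-Resonance).** For $\chi\in(\mathbb C\setminus\{0\})^k$, let $\Lambda(\chi)=\sum_ip_i\log|\chi_i|$. The loop is *non-resonant* if $\Lambda(\chi)=\Lambda(\chi')$ implies $|\chi|=|\chi'|$ for all joint eigenvalues $\chi,\chi'$ without zero entries.

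Unipotent loops are non-resonant. For fixed matrices, the condition holds for all $p$ outside finitely many hyperplanes. If $p_1,\dots,p_k$ are linearly independent over $\mathbb Q$, it holds for all matrices. To see this, expand the numbers $\log|\chi_i/\chi_i'|$ in a $\mathbb Q$-basis of real logarithms of algebraic numbers. By Baker's theorem [1], this basis is also linearly independent over $\mathbb A$.

From now on the loop is non-resonant. Let
$$\mathrm{ENT}=\{x\in\mathbb R^n\mid\text{almost surely, }CA^{N_t}x>0\text{ for all large }t\}.$$

**Lemma 14 (Eventual Non-Termination).** *The loop is UAST iff $\mathrm{ENT}\cap X=\emptyset$. Moreover, $A^m\,\mathrm{ENT}\subseteq\mathrm{ENT}$ for all $m\in\mathbb N^k$.*

*Proof.* The event in the definition of ENT is invariant under finite permutations of the choices. By the Hewitt–Savage law, it has probability 0 or 1. So $\mathbb P(T_x=\infty)>0$ implies $x\in\mathrm{ENT}$.

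Conversely, let $x\in\mathrm{ENT}\cap X$. There are $t_0$ and $m$ such that, with positive probability, $N_{t_0}=m$ and the guard holds from time $t_0$ on. Then the input $A^mx\in X$ runs forever with positive probability. The last claim follows by conditioning on $N_{m_1+\dots+m_k}=m$. ∎

To analyze ENT, we need to know which sets $N_t$ eventually avoids. Let $d=k-1$. We give a point $\nu\in\mathbb R^k$ the coordinates $t=\sum_i\nu_i$ and $s=(\nu_i-p_it)_{i\le d}$.

**Definition 15 (Thin Sets).** For a semialgebraic set $Z\subseteq\mathbb R^k$, let
$$Z_t=\{y\in\mathbb R^d\mid(\sqrt t\,y,\,t)\in Z\},\qquad Y(Z)=\{y\mid\textstyle\liminf_{t\to\infty}\operatorname{dist}(y,Z_t)=0\}.$$
The set $Z$ is *thin* if $Y(Z)$ is empty or has dimension at most $d-3$.

The set $Y(Z)$ is semialgebraic. The lower limit is a limit, since semialgebraic functions of $t$ are eventually monotone. Clearly $Y(Z\cup Z')=Y(Z)\cup Y(Z')$, and $Y(r+DZ)=\sqrt D\,Y(Z)$ for $r\in\mathbb R^k$ and $D>0$. So thinness is preserved by finite unions, translations, and dilations. For example, $\{|s|^4\le t\}$ has the limit set $\{0\}$, and it is thin iff $d\ge3$.

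**Lemma 16 (Recurrence of Semialgebraic Sets).** *Let $Z\subseteq\mathbb R^k$ be semialgebraic.*

- *(a) If $Z$ is thin, then almost surely $N_t\in Z$ for only finitely many $t$.*
- *(b) Otherwise, with positive probability, $N_t$ is within distance 2 of $Z$ in the maximum norm for infinitely many $t$.*

Part (b) only says that the walk comes close to $Z$. Whether $Z$ contains lattice points is a Diophantine question, which we avoid by averaging inputs.

If $\mathbb S=\mathbb Z$, choose $D\ge1$ with $A_i^{2D}\equiv A_i^D\pmod2$ for all $i$. This is possible because every element of a finite monoid has an idempotent power. Otherwise, let $D=1$. Put
$$B_i=A_i^D\qquad\text{and}\qquad M=\prod_{i\in[k]}\tfrac12(B_i+B_i^2).$$
By the choice of $D$, we have $MX\subseteq X$.

Let $\mathcal R$ be the set of rows of the matrices $CA^r$ with $r\in\{0,\dots,D-1\}^k$. Let $\mathcal J$ be the set of joint eigenvalues of $B_1,\dots,B_k$ without zero entries. For $\psi\in\mathcal J$, let $\Pi_\psi$ be the projection onto its joint generalized eigenspace along the other ones. The entries of
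$$U_\psi(m)=\Pi_\psi\prod_i(B_i/\psi_i)^{m_i}$$
are polynomials in $m$. So $U_\psi(m)$ is defined for all $m\in\mathbb R^k$, and $U_\psi(m+h)=U_\psi(m)U_\psi(h)$. For $\ell\in\mathcal R$ and $m\in\mathbb N^k$ with all $m_i\ge n$, we have
$$\ell B^mx=\sum_{\psi\in\mathcal J}\psi^m\,q_{\ell,\psi}(m;x),\qquad\text{where } q_{\ell,\psi}(m;x)=\ell\,U_\psi(m)\,x .\tag{4}$$

By non-resonance, $\Lambda$ strictly orders the tuples $|\psi|$ with $\psi\in\mathcal J$. The *dominant modulus* of $(\ell,x)$ is the largest $\mu=|\psi|$ for which the polynomial $q_{\ell,\psi}(\cdot\,;x)$ is not zero. If it exists, we set
$$\Delta_{\ell,x}(m)=q_{\ell,\mu}(m;x)-\sum_{|\psi|=\mu,\ \psi\ne\mu}|q_{\ell,\psi}(m;x)| .$$
Here $q_{\ell,\mu}$ is real, and we read it as 0 if $\mu\notin\mathcal J$.

**Definition 17 (Witnesses).** Let $W$ be the set of all $x\in\mathbb R^n$ such that, for every $\ell\in\mathcal R$, the dominant modulus of $(\ell,x)$ exists and $\{m\in\mathbb R^k\mid\Delta_{\ell,x}(m)\le\varepsilon\}$ is thin for some $\varepsilon>0$.

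**Lemma 18 (Soundness and Convexity).** *We have $W\subseteq\mathrm{ENT}$. The set $W$ is semialgebraic, a defining formula is computable, and $W$ is closed under addition and under multiplication by positive reals.*

The converse rests on a version of Pólya's theorem on positive polynomials [18]. For $b$ in the algebra $\mathbb R[B_1,\dots,B_k]$ and a joint eigenvalue $\psi$, let $b(\psi)$ be the corresponding eigenvalue of $b$.

**Lemma 19 (Smoothing).** *Let $\mathcal B\subseteq\mathbb R[B_1,\dots,B_k]$ be compact. Suppose that $b(\psi)>0$ for all $b\in\mathcal B$ and all joint eigenvalues $\psi\in[0,\infty)^k$. Then there are $j\in\mathbb N$ and a finite non-empty $F\subseteq\mathbb N^k$ such that, for every $b\in\mathcal B$, the matrix $bM^j$ is a linear combination of the $B^f$, $f\in F$, with positive coefficients.*

We apply this to matrices $b$ that shift $m$ by a real vector and rotate the oscillating terms in (4). Positivity for $x$ on a block of lattice points then gives positivity for $M^jx$ on a real neighborhood, for all phases at once.

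**Lemma 20 (Boosting).** *There is a $j\in\mathbb N$ with $M^j\,\mathrm{ENT}\subseteq W$.*

## 7 Deciding AST

**Theorem 21 (Deciding AST).** *Let $\mathbb S\in\{\mathbb Z,\mathbb Q,\mathbb A\}$. UAST is decidable for non-resonant commuting loops over $\mathbb S$ with any number of affine updates.*

*Proof.* Since $MX\subseteq X$, Lemmas 14, 18, and 20 show that the loop is UAST iff $W\cap X=\emptyset$. For $\mathbb S=\mathbb A$, this is a sentence of the theory of real closed fields.

For $\mathbb S=\mathbb Z$, we use the theorem of Khachiyan and Porkolab [13]: it is decidable whether a convex set, given by a first-order formula over the ordered field of reals, contains an integer point. We apply it to $W$ for linear loops, and to $W\cap\{x_n=1\}$ otherwise.

For $\mathbb S=\mathbb Q$, we can clear denominators because $W$ is a cone. So we apply the same theorem to $W$ or to $W\cap\{x_n>0\}$, respectively. ∎

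**Corollary 22 (Separation).** *For commuting unipotent loops over $\mathbb Z$ or $\mathbb Q$, UAST is decidable and UPAST is undecidable.*

## 8 Conclusion

*Conclusion:* The decidability of termination for deterministic linear loops does not extend to finite expected runtime, even if all updates commute. It does extend to almost sure termination of non-resonant commuting loops. The reason for the difference is geometric. The inputs that eventually survive with probability 1 form a convex cone, whereas infinite expected runtime can force a matrix of inputs to have rank one.

*Future Work:* Our results leave open UAST for resonant commuting loops in general, UPAST for commuting loops over $\mathbb A$, and the least number of updates for which UPAST of commuting linear loops is undecidable.

## A Proofs for Sect. 3

**Proof of Lemma 5.** Since $\mathcal L1=1$, adding a small constant of suitable sign to $g$ makes both inequalities strict. Choose $\delta,\varepsilon>0$ such that $g>0$ and $\mathcal Lg\le-2\varepsilon$ within distance $2\delta$ of $F$. Choose $t_0$ so large that for $t_0\le t<T$ we have $\operatorname{dist}(y_t,F)<\delta$, $|y_{t+1}-y_t|<\delta$, and an error of at most $\varepsilon$ in (3).

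On $\{T>t_0\}$, the process $V_g(S_t,t)$ is non-negative for $t_0\le t\le T$. Before time $T$, it decreases in expectation by at least $\varepsilon$ per step. Hence
$$\varepsilon\,\mathbb E\big((T-t_0)^+\big)\le\mathbb E\big(V_g(S_{t_0},t_0);\,T>t_0\big)<\infty.\qquad∎$$

**Proof of Lemma 6.** Add a small positive constant to $g$. Then $\mathcal Lg>0$, and the three sign conditions persist. Let $T$ be the exit time. For large $t_0$, (3) shows that
$$X_t=V_g\big(S_{t\wedge T},\,t_0+(t\wedge T)\big)$$
is a submartingale with $X_0>0$. The exit point is within $O(t_0^{-1/2})$ of $a$ or $b$. So $X_T<0$ and $|X_t|=O(t_0+T)$. If $\mathbb E(T)$ were finite, dominated convergence would give $\mathbb E(X_T)\ge X_0>0$, a contradiction. ∎

**Proof of Lemma 7.** Suppose first that the $Q_j$ are proportional and the $\Psi_l$ are semidefinite. On the standard input at time 1, the runtime $T$ is the first time at which the martingale $X_t=\Phi_{Q_1}(S_t,1+t)$ is non-positive. For $t\le T$ we have $|S_t|^2=O(1+t)$, so $|X_{t\wedge T}|=O(1+T)$. If $\mathbb E(T)<\infty$, dominated convergence gives $0<X_0=\mathbb E(X_T)\le0$, a contradiction.

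Now consider the other case and an arbitrary input. Rescale the forms so that $\operatorname{tr}(\Sigma Q_j)=1$. Then $\Phi_{Q_j}(y,1)$ is a positive multiple of $1-Q_j(y)$. By (2), the conjunct for $Q_1$ keeps $y_t$ bounded before termination. Dividing all conjuncts by $t$ and using compactness, we see that the runtime is confined to
$$F=\{y\mid Q_j(y)\le1\text{ and }\Psi_l(y)\ge0\text{ for all }j,l\}.$$

Let $h=1-Q_1$. This function is concave and non-negative on $F$, and $\mathcal Lh=0$. There is a point $y_0\notin F$ with $h(y_0)>0$:

- If some $\Psi_l$ is not positive semidefinite, take a small $y_0$ with $\Psi_l(y_0)<0$.
- If $Q_j\ne Q_1$, then $Q_j-Q_1$ is indefinite because $\operatorname{tr}(\Sigma(Q_j-Q_1))=0$. So some $y_0$ satisfies $Q_1(y_0)<1<Q_j(y_0)$.

After a linear change of coordinates, $\Sigma$ is the identity. Let $\eta(y)=\exp(-\lambda|y-y_0|^2)$. Concavity gives $(y_0-y)\cdot\nabla h(y)\ge h(y_0)-h(y)$. Therefore
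$$\begin{aligned}\mathcal L(h\eta)/\eta&=h\,\big(2\lambda^2|y-y_0|^2-\lambda d+\lambda\,y\cdot(y-y_0)\big)+2\lambda\,(y_0-y)\cdot\nabla h\\&\ge h\,\big(2\lambda^2|y-y_0|^2-\lambda d+\lambda\,y\cdot(y-y_0)-2\lambda\big)+2\lambda\,h(y_0).\end{aligned}$$
As $F$ is compact and omits $y_0$, this is positive on $F$ for large $\lambda$. So $g=h\,(1-\eta)$ satisfies $g\ge0$ and $\mathcal Lg<0$ on $F$, and Lemma 5 applies. ∎

**Proof of Lemma 8.** Here $2\mathcal Lg=g''-yg'+2g$. Two solutions are $1-y^2$ and the odd function
$$\varphi(y)=y\,e^{y^2/2}+(1-y^2)\int_0^ye^{\tau^2/2}\,d\tau .$$
For $y>0$, the integral is positive and less than $ye^{y^2/2}$. Hence $\varphi>0$ on $(0,\sqrt2]$.

Let $a=\sqrt{1-1/\rho}$ and
$$g_\rho(y)=1-y^2+\frac{\varphi(y)}{\rho\,\varphi(a)}.$$
Then $g_\rho(-a)=0$. As $\rho\to\infty$, $g_\rho$ tends to $1-y^2$ in $C^1[-2,2]$. So for large $\rho$ it has exactly two zeros in $[-2,2]$, both simple: $-a$ and some $b$ near 1.

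The equation $g_\rho(b)=0$ says $b^2=1+1/\rho'$ with $\rho'=\rho\,\varphi(a)/\varphi(b)$. Thus both $a$ and $b$ are $1+O(1/\rho)$, which gives $\rho'=\rho+O(1)$. Any sufficiently large $\Gamma$ has the required property. ∎

## B Proofs for Sect. 4

**Proof of Lemma 10.** By the Davis–Putnam–Robinson–Matiyasevich theorem [15], $H$ is Diophantine. Introducing unknowns for subterms, we obtain a system $\mathcal E$ of linear equations in variables $z_{ij}$, $0\le i,j\le r$, with the following property. We have $h\in H$ iff there are positive integers $a_0=1$, $a_1=h$, $a_2,\dots,a_r$ such that $z_{ij}=a_ia_j$ solves $\mathcal E$.

*The system.* Let $K=r+4$. The *base variables* are the $z_{ij}$ and $m_0,\dots,m_r$. For each base variable $v$ there are further variables $v[0],\dots,v[K+1]$ and $v'$. There is one more variable $\bar z$. We write $\rho$ for the variable $z_{00}[0]$ and set $z_*=z_{10}$. Apart from the inequalities that Def. 9 requires for pairs, the system consists of three groups.

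1. The equations $\mathcal E$, together with $z_{00}=1$, $z_{0j}=z_{j0}$, $z_{ij}^2\le z_{00}\bar z$, $10\bar z\le m_0$, and $\rho\ge\rho_0$. Here $\rho_0$ is a large constant depending only on $r$ and $\Gamma$.
2. For each base variable $v$, the pairs $(v,v[0])$, $(v[0],v[K])$, and $(v[1],v')$, and the constraints
$$v[K+1]\le v'+10K\,v[1],\qquad v[l]^2\le v[l-1]\,v[l+1]\quad(1\le l\le K).$$
3. For $0\le i\le r$, the inequalities $-\rho\le L_i\le\rho$, where
$$L_i=z_{i0}[r+3]-m_i[r+2]-\sum_{j=1}^rz_{ij}[r+2-j].$$

In both parts we use
$$\theta=\rho^{1/K}\qquad\text{and}\qquad R_i=z_{i0}\theta-m_i-\sum_{j=1}^rz_{ij}\theta^{-j}.$$

*Part (b).* Here the implied constants depend only on $r$ and $\Gamma$. The pair $(z_{00},z_{00}[0])$ has ratio $\rho$, so all pairs have ratio $\rho+O(1)$.

Fix a base variable $v$ and let $\sigma_l=v[l+1]/v[l]$. The cone constraints give $\sigma_0\le\dots\le\sigma_K$. Moreover,
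$$\sigma_0\cdots\sigma_{K-1}=\frac{v[K]}{v[0]}=\rho+O(1),\qquad\sigma_1\cdots\sigma_K=\frac{v[K+1]}{v[1]}\le\rho+O(1).$$
So $\sigma_K/\sigma_0\le1+O(1/\rho)$, and every $\sigma_l$ equals $\theta(1+O(1/\rho))$. Since $v[0]=(\rho+O(1))v$, we obtain
$$v[l]=\rho\,v\,\theta^l+O(v\,\theta^l).\tag{5}$$

From $L_i\ge-\rho$ we get $m_i[r+2]\le z_{i0}[r+3]+\rho$. For large $\rho_0$, (5) then gives $m_i\le2z_{i0}\theta$. In particular $m_0\le2\theta$, so $z_{ij}^2\le\bar z\le\theta/5$ and $m_i\le2\theta^{3/2}$. Using (5) again,
$$L_i=\rho\,\theta^{r+2}R_i+O(\theta^{r+7/2}).$$
As $\rho=\theta^{r+4}$ and $|L_i|\le\rho$, it follows that $|R_i|\le2\theta^{-r-2}$. Hence
$$R_i-z_{i0}R_0=(z_{i0}m_0-m_i)+\sum_{j=1}^r(z_{i0}z_{0j}-z_{ij})\,\theta^{-j}$$
has absolute value less than $\theta^{-r}/2$.

The coefficients on the right are integers, and those with $j\ge1$ have absolute value at most $\theta/5$. If some coefficient were non-zero, the first such coefficient would make the absolute value of the sum at least
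$$\theta^{-r}\Big(1-\frac{\theta/5}{\theta-1}\Big)>\frac{\theta^{-r}}2 .$$
So $z_{ij}=z_{i0}z_{0j}=z_{i0}z_{j0}$ for all $i,j$. Thus $a_i=z_{i0}$ shows that $h\in H$.

*Part (a).* Now the implied constants may also depend on the $a_i$. Set $z_{ij}=a_ia_j$, $\bar z=\max z_{ij}^2$, and $m_i=a_im_0$, where $m_0$ is a large integer. The function
$$R(\tau)=\tau-m_0-\sum_{j=1}^ra_j\tau^{-j}$$
has a zero $\theta_*\in(m_0,m_0+1)$. Let $\rho=\lfloor\theta_*^K\rfloor$. Then $|\theta-\theta_*|\le\theta^{1-K}$, so $R_i=a_iR(\theta)=O(\theta^{-r-3})$. For each base variable $v$, define
$$v[l]=\Big\lceil\rho\,v\,\theta^l\exp\big(-3l(K-l)/\rho\big)\Big\rceil,\qquad v'=\rho\,v[1].$$
Then $v[0]=\rho v$ and $v[K]=\rho^2v$. So every pair has ratio exactly $\rho$.

Rounding increases $\log v[l]$ by at most $2/\rho$. Hence the second differences of $\log v[l]$ are at least $6/\rho-4/\rho>0$, which gives the cone constraints in group 2. Furthermore,
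$$v[K+1]/v[1]\le\rho\,e^{(6K+2)/\rho}\le\rho+10K .$$
Finally, (5) holds, so $L_i=\rho\,\theta^{r+2}R_i+O(\theta^{r+3})=O(\rho/\theta)$. Thus all constraints hold if $m_0$ is large enough. ∎

**Proof of Lemma 11.** We may assume that the parameters are positive and satisfy the affine inequalities, since otherwise the runtime is 0. For a pair with ratio $\rho\ge2\Gamma$, we have
$$\Phi^-(y,1)\ge0\iff y^2\le1-\frac1\rho,\qquad\Phi^+(y,1)\ge0\iff y^2\le1+\frac1{\rho-\Gamma}.$$
Let $\rho_{\min}$ and $\rho_{\max}$ be the extreme ratios, and put
$$a=-\sqrt{1-1/\rho_{\min}},\qquad b=\sqrt{1+1/(\rho_{\max}-\Gamma)} .$$
Then $-1<a<-\frac12$ and $1<b\le\sqrt2$.

(a) Let $\rho$ be the common ratio. By Lemma 8, both zeros of $g_{\rho-1}$ in $[-2,2]$ lie in $(a,b)$. So $g_{\rho-1}$ satisfies the assumptions of Lemma 6 on some interval $[a',b']\subset(a,b)$ that contains both zeros.

Take the standard input at a large time $t_0$, with $(e_1,e_2)=(1,0)$. We claim that the guard holds whenever $y=S_t/\sqrt{t_0+t}$ lies in $[a',b']$.

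- All $\Psi$ are non-negative, by the cone constraints.
- All $\Phi^+$ are positive, since $|y|<b$.
- If $y\le\frac12$, then $|y|<|a|$, so all $\Phi^-$ are positive. Also $e_1+\sqrt2e_2=(3+2\sqrt2)^{S_t}>0$.
- If $y>\frac12$, then $e_1+\sqrt2e_2\ge(3+2\sqrt2)^{\sqrt{t_0+t}/2}$. For large $t_0$, this exceeds $|\Phi^-|=O(t_0+t)$.

By Lemma 6, the expected runtime is infinite.

(b) Consider any input, and use (2). Before termination, the conjuncts $[\Phi^+]>0$ give $|y_t|\le b+o(1)$. Whenever $S_t\le0$, the value of $e_1+\sqrt2e_2$ is bounded, so the conjuncts for $\Phi^-$ give $y_t\ge a-o(1)$. The remaining conjuncts give $\Psi(y_t,1)\ge-o(1)$. So the runtime is confined to
$$F=\{y\in[a,b]\mid\Psi(y,1)\ge0\text{ for all cone constraints}\}.$$

Suppose that a cone constraint is violated, say $v^2>uw$. Choose $y_0\in(0,\frac12)$ with $y_0^2/(1-4y_0^2)=v/u$. Then $\Psi(y_0,1)<0$. So $F$ splits into a compact subset of $(-1,y_0)$ and a compact subset of $(y_0,\sqrt2]$. Apply Lemma 5 with $g=1-y^2$ near the first part and $g=\varphi$ near the second. It shows that the expected runtime is finite.

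Suppose that $\rho_{\max}-\rho_{\min}>2\Gamma$. For $\rho=\rho_{\min}+1$, Lemma 8 gives $\rho'\le\rho_{\min}+\Gamma-1<\rho_{\max}-\Gamma$. Hence $g_\rho>0$ on $[a,b]$, and the expected runtime is again finite by Lemma 5. ∎

## C Proofs for Sect. 6

We use standard facts on semialgebraic sets [3] and two consequences of Stirling's formula.

- (M1) A multinomial distribution with $u\geq 1$ trials and $\kappa+1$ categories of fixed positive probabilities gives mass $O(u^{-\kappa/2})$ to each point.
- (M2) We have $\mathbb P(N_t=\nu)=\Omega(t^{-d/2})$, uniformly for $\nu\in\mathbb N^k$ with coordinate sum $t$ and $|\nu-tp|=O(\sqrt t)$.

**Proof of Lemma 16.** Let $Y=Y(Z)$. Here $S_t$ denotes the $s$-coordinate of $N_t$, and $y_t=S_t/\sqrt t$. So $N_t\in Z$ iff $y_t\in Z_t$.

(a) Fix $R\ge1$. By compactness, for all large $t$, every $y\in Z_t$ with $|y|\le R$ is within $1/R$ of $Y$. The threshold for $t$ is a semialgebraic function of $R$, so it is polynomially bounded. Hence there is an $\alpha\in(0,\frac14]$ such that for all large $t$,
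$$y\in Z_t\ \text{ and }\ |y|\le t^\alpha\quad\Longrightarrow\quad\operatorname{dist}(y,Y)\le t^{-\alpha}.\tag{6}$$

Let $\tau$ range over the powers of 2. By Hoeffding's inequality and the Borel–Cantelli lemma, almost surely the following holds for all large $\tau$ and all $t,t'\in[\tau,2\tau]$:
$$|y_t|\le\log\tau,\qquad\text{and}\qquad|y_t-y_{t'}|\le2\tau^{-\alpha}\log\tau\quad\text{if }|t-t'|\le\tau^{1-2\alpha}.$$
If $Y$ is empty, (6) now gives the claim.

Otherwise, let $\delta=3\tau^{-\alpha}\log\tau$. Choose a grid of $O(\tau^{2\alpha})$ integer times in $[\tau,2\tau]$ with gaps at most $\tau^{1-2\alpha}$. A visit to $Z$ during $[\tau,2\tau]$ implies that, for some grid time $t'$, the point $y_{t'}$ is within $\delta$ of $Y\cap\{|y|\le2\log\tau\}$.

A semialgebraic set of dimension at most $e$, intersected with a ball of radius $R\ge\delta$, can be covered by $O((R/\delta)^e)$ balls of radius $\delta$ [22, Ch. 5]. We use this with $e=d-3$. Since $\delta\sqrt\tau\ge1$, (M1) shows that $y_{t'}$ lies in a given ball of radius $2\delta$ with probability $O(\delta^d)$. So the event for the grid times has probability
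$$O\big(\tau^{2\alpha}\,(\log\tau/\delta)^{d-3}\,\delta^d\big)=O\big(\tau^{-\alpha}\log^d\tau\big).$$
This is summable over the powers of 2, and the Borel–Cantelli lemma concludes the proof of (a).

(b) Let $e=\max(d-2,0)$ and $\kappa=d-e\le2$. We have $\dim Y\ge e$. After renumbering the first $d$ updates, there is an open ball $O$ such that $\pi(Y\cap O)$ contains an open cube, where $\pi$ is the projection to the first $e$ coordinates.

Apply cylindrical decomposition to $\{(w,t)\mid w\in\pi(Z_t\cap O)\}$. It yields an open subcube $I$ and a $t_0$ such that $I\times(t_0,\infty)$ lies inside this set or is disjoint from it. The second case is impossible, because $Y$ has a point in $O$ above $I$. So $I\subseteq\pi(Z_t\cap O)$ for all $t>t_0$.

Let $t$ be a large integer. For every $w\in\mathbb Z^e$ with $(w-t\,\pi(p))/\sqrt t\in I$, pick a point of $Z$ that has coordinate sum $t$, has first coordinates $w$, and lies within $O(\sqrt t)$ of $tp$. Round its coordinates $e+1,\dots,d$ down, and adjust the last coordinate to preserve the sum. This gives a set $H_t$ of $\Omega(t^{e/2})$ lattice points. They have distinct projections and are within distance 2 of $Z$.

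Let $G_t$ be the event $N_t\in H_t$. By (M2),
$$\mathbb P(G_t)=\Omega(t^{-\kappa/2}).$$
Now condition on the first $t$ steps and on $\pi(N_{t+u})$. At most one value of the other $\kappa+1$ counts leads to $G_{t+u}$. Their increments are multinomial, with at least $p_ku/2$ trials except on an event of probability $e^{-\Omega(u)}$. So (M1) gives
$$\mathbb P(G_t\cap G_{t+u})=O(u^{-\kappa/2})\,\mathbb P(G_t).$$

Since $\kappa\le2$, we have $\sum_t\mathbb P(G_t)=\infty$, and
$$\sum_{t,t'\le\tau}\mathbb P(G_t\cap G_{t'})=O\Big(\big(\textstyle\sum_{t\le\tau}\mathbb P(G_t)\big)^2\Big).$$
By the Kochen–Stone lemma [14], these two facts imply that infinitely many $G_t$ occur with positive probability. ∎

**Proof of Lemma 18.** Let $x\in W$, and write $N_t=r_t+Dm_t$ with $r_t\in\{0,\dots,D-1\}^k$. Each entry of $CA^{N_t}x$ has the form $\ell B^{m_t}x$ with $\ell\in\mathcal R$. The finitely many sets $r+D\{\Delta_{\ell,x}\le\varepsilon\}$ are thin. So by Lemma 16(a), almost surely $\Delta_{\ell,x}(m_t)>\varepsilon$ for all $\ell$ and all large $t$.

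Also $m_t/t\to p/D$ almost surely. Hence the terms of (4) with $\Lambda(\psi)<\Lambda(\mu)$ are $o(\mu^{m_t})$, where $\mu$ is the dominant modulus. Thus $\ell B^{m_t}x\ge\mu^{m_t}(\varepsilon-o(1))$, and $x\in\mathrm{ENT}$.

The coefficients of the $q_{\ell,\psi}$ are computable algebraic numbers. Distinct moduli have distinct values of $\Lambda$, so they can be ordered by numerical approximation. A semialgebraic set has dimension at least $e$ iff one of its projections to $e$ coordinates has non-empty interior. So Def. 17 is a computable first-order formula.

Closure under positive scaling is clear. Let $x,x'\in W$ and $\ell\in\mathcal R$. If the two dominant moduli differ, then $\Delta_{\ell,x+x'}$ equals the function that belongs to the larger one. Suppose that both are $\mu$. The expression defining $\Delta$ for the modulus $\mu$ is superadditive in $x$. So for $x+x'$ it exceeds some $\varepsilon>0$ outside a union of two thin sets. As $\mathbb R^k$ is not thin, $\mu$ is still dominant for $x+x'$. Hence $x+x'\in W$. ∎

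**Proof of Lemma 19.** Choose real polynomials $P_b$, depending linearly on $b$, with $P_b(B_1,\dots,B_k)=b$. Let $g_1,\dots,g_s$ generate the ideal of real polynomials that vanish at $(B_1,\dots,B_k)$. Their common zeros are the joint eigenvalues. Let $c_i$ be the characteristic polynomial of $B_i$. Choose $e\ge2n$ that bounds the degrees of all $P_b$ and $g_l^2$, and put
$$G=\sum_lg_l^2+\sum_ic_i(X_i)^2(1+X_i)^{e-2n}\prod_{i'\ne i}(1+X_{i'})^e .$$
Then $G(B_1,\dots,B_k)=0$.

For a polynomial $P$ of degree at most $e$ in each variable, substitute $X_i=u_i/(1-u_i)$ in $P/\prod_i(1+X_i)^e$. This gives a polynomial $\tilde P(u)$ on the cube $[0,1]^k$. We have $\tilde G\ge0$ on the cube, and $\tilde G\ge1$ where some $u_i=1$. So $\tilde G$ vanishes only at points that correspond to non-negative joint eigenvalues. At these points, all $\tilde P_b$ with $b\in\mathcal B$ are positive. By compactness, there are $\lambda,\varepsilon>0$ with
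$$\tilde P_b+\lambda\tilde G\ge\varepsilon\quad\text{on }[0,1]^k\text{ for all }b\in\mathcal B.$$

The Bernstein coefficients of a polynomial in degree $e+j$ differ by $O(1/j)$ from its values at the grid points $f/(e+j)$. This is uniform on bounded sets of polynomials of fixed degree. So for large $j$, all Bernstein coefficients of all $\tilde P_b+\lambda\tilde G$ are positive. Up to binomial factors, they are the coefficients of
$$(P_b+\lambda G)\prod_i(1+X_i)^j .$$
Substitute $B_i$ for $X_i$ and multiply by $2^{-kj}(B_1\cdots B_k)^j$. This proves the claim with $F=\{j,\dots,2j+e\}^k$. ∎

**Proof of Lemma 20.** Let $\Pi_0=I-\sum_{\psi\in\mathcal J}\Pi_\psi$. Let $\mathcal B$ consist of all matrices
$$b=\Pi_0+\sum_{\psi\in\mathcal J}\tau_\psi\,U_\psi(h)+b',$$
where

- $h\in[-3,3]^k$;
- $|\tau_\psi|=1$ and $\tau_{\bar\psi}=\overline{\tau_\psi}$ for all $\psi$, and $\tau_\psi=1$ if all entries of $\psi$ are positive reals;
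- $b'\in\mathbb R[B_1,\dots,B_k]$ has operator norm at most $\frac12$.

These matrices are real polynomials in the $B_i$. They form a compact set, and $b(\psi)\ge\frac12$ for every non-negative joint eigenvalue $\psi$. Take $j$ and $F$ from Lemma 19. Let $x\in\mathrm{ENT}$ and $x'=M^jx$.

Put $m_t=\lceil N_t/D\rceil$, rounded componentwise. For $r\in\{0,\dots,D-1\}^k$ and $f\in F$, the vectors $r+D(m_t+f)-N_t$ lie in a fixed finite subset of $\mathbb N^k$. So by Lemma 14, almost surely, for all large $t$ we have $\ell B^{m_t+f}x>0$ for all $\ell\in\mathcal R$ and $f\in F$. For such $t$ and $m=m_t$, Lemma 19 gives
$$0<\ell B^m\,b\,x'=\sum_{\psi\in\mathcal J}\tau_\psi\,\psi^m\,q_{\ell,\psi}(m+h;x')+\ell B^m\,b'x'\qquad\text{for all }b\in\mathcal B.\tag{7}$$

Fix $\ell$. Taking $b=I$ in (7) shows that $(\ell,x')$ has a dominant modulus $\mu$. Choose $\psi_0$ with $|\psi_0|=\mu$ such that $q_{\ell,\psi_0}(\cdot\,;x')$ is not zero. Multiplication by $B_i/(\psi_0)_i-I$ acts on this polynomial as the $i$-th forward difference. Suitable iterated differences of a non-zero polynomial give a non-zero constant. So there is a $b_0\in\mathbb C[B_1,\dots,B_k]$ with
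$$\ell B^mb_0x'=\psi_0^m\qquad\text{for all }m\in\mathbb N^k.$$
Fix $\varepsilon>0$ with $2\varepsilon\|b_0\|\le\frac12$.

Given $m$ and $h$, we now choose $b$ in (7). Let $b'=\operatorname{Re}(\gamma b_0)$, where $\gamma\psi_0^m=-2\varepsilon\mu^m$. For each $\psi\ne\mu$ with $|\psi|=\mu$, choose $\tau_\psi$ such that its summand equals $-\mu^m|q_{\ell,\psi}(m+h;x')|$. These choices can be made compatibly with complex conjugation. The summands with smaller $\Lambda(\psi)$ are almost surely $o(\mu^{m_t})$, uniformly in $h$. So (7) yields
$$\Delta_{\ell,x'}(m_t+h)>2\varepsilon-o(1)\qquad\text{uniformly for }h\in[-3,3]^k .$$

Let $Z=\{\Delta_{\ell,x'}\le\varepsilon\}$. Almost surely, for all large $t$, no point of $Z$ is within distance 3 of $m_t$ in the maximum norm. Then no point of $DZ$ is within distance 2 of $N_t$. By Lemma 16(b), $DZ$ is thin, and hence so is $Z$. As $\ell$ was arbitrary, $x'\in W$. ∎
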